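\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.8cm,bottom=2cm,left=1.8cm,right=1.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\bpf}{\noindent\textit{Proof: }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\kk}{\Bbbk}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\So}{\Sigma_g^{\mathrm{o}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\title{\bf Mapping class group representations in combinatorial quantization without factorizability}
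\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{quote}\small
\textsc{Abstract}. Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra. Faitg obtained projective representations of the mapping class groups of genus $g$ from the graph algebra $\LL_{g,0}(H)$. We replace these assumptions by one condition, which is necessary and sufficient: the monodromy $RR'$ has finite rank $d$. The representation space has dimension $d^g$ if the ribbon element belongs to the image of the Drinfeld map. Otherwise it is a sum of simple modules of dimension $d^g$, one for each even spin structure. In both cases a subspace carries a projective representation of the mapping class group of the closed surface. The construction applies in particular to every finite-dimensional quasitriangular Hopf algebra, ribbon or not, over any algebraically closed field.
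\end{quote}

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 1$ and let $\So$ be the complement of an open disk in it. Combinatorial quantization \cite{Ale,AGS,BR} deforms the algebra of functions on $\Hom(\pi_1(\So),G)$ into an algebra $\LL_{g,0}(H)$, where a ribbon Hopf algebra $H$ takes the place of the gauge group $G$. Each $f\in\MCG(\So)$ induces an automorphism $\widetilde f$ of $\LL_{g,0}(H)$. To make mapping classes act on states, one needs an $\LL_{g,0}(H)$-module $V$ and a projective representation $f\mapsto\widehat f$ on it such that
\begin{equation}\label{implement}
\widehat f\,x\,\widehat f^{-1}=\widetilde f(x)\quad\text{on }V,\qquad x\in\LL_{g,0}(H).
\end{equation}

Following the semisimple case of Alekseev--Schomerus \cite{AS}, Faitg \cite{Fai18} solved this problem for $H$ finite-dimensional, factorizable and ribbon. Then $\LL_{g,0}(H)$ is the matrix algebra of $(H^*)^{\otimes g}$, and $\widehat f$ is given by the Skolem--Noether theorem. He also showed that $\MCG(\Sigma_g)$ acts projectively on a subspace of invariants, and that these representations are equivalent to Lyubashenko's \cite{Lyu}. They have since been related to TQFTs \cite{DGGPR} and derived \cite{Fai25}, and their central extensions have been computed \cite{Mou}, always for factorizable data. The automorphisms $\widetilde f$ exist for any ribbon $H$, but it is pointed out in \cite[\S2.3]{Fai20} that the representation is then a priori not defined.

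In this paper we determine when it can be defined. Let $K\subset H$ be the span of the first legs of the monodromy $RR'$, let $d=\dim K$, and let $v$ be the ribbon element. The setting of \cite{Fai18} is $K=H$ and $d<\infty$. We call an $\LL_{g,0}(H)$-module equivariant if the gauge symmetry acts on it, as it does on $(H^*)^{\otimes g}$.

In section \ref{secModules} we show that a non-zero finite-dimensional equivariant module can exist only if $d<\infty$. Conversely, when $d<\infty$, we construct a simple equivariant module $V_g$ of dimension $d^g$.

In section \ref{secMCG} we let mapping classes act. If $v\in K$, they all act on $V_g$. If $v\notin K$, only the stabilizer of an even spin structure does, and the orbit of $V_g$ consists of $2^{g-1}(2^g+1)$ simple modules. A projective representation of a subgroup cannot in general be induced, since its cocycle may not extend. We prove that here it extends, by increasing the genus and using the stable homology of spin mapping class groups. The passage to the closed surface meets a second obstruction, a character of the disk-pushing subgroup, and we prove that it vanishes too. Finally, section \ref{secUnique} shows that spin structures cannot be avoided: in genus at least $2$, a simple module with the properties established in \cite{Fai18} exists only if $v\in K$, and it is then $V_g$.

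Some special cases have precedents. For finite-dimensional $H$ with $v\in K$, Lyubashenko \cite{Lyu} already obtained representations from the quotient of the coend by the kernel of its pairing, and we claim no novelty for their existence. Spin structures appear in the semisimple TQFTs of Blanchet--Masbaum \cite{BM}, and in Sawin's invariants of $3$-manifolds \cite{Saw}, which are built from categories with an odd transparent object or from factorizable Hopf algebras with no ribbon element. For a slightly degenerate fusion category, the spin sectors can be assembled inside a minimal nondegenerate extension, which exists by \cite{JFR}. We use no such extension and assume nothing about semisimplicity or the transparent objects.

\smallskip
Our main results are thus the following:
\begin{itemize}
\item Projective representations of $\MCG(\So)$ and $\MCG(\Sigma_g)$ for every ribbon Hopf algebra with $d<\infty$ (Theorem \ref{thmMain}), and for every quasitriangular one with $d<\infty$ (Corollary \ref{corQuasi}).
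\item The necessity of the condition $d<\infty$ (Theorem \ref{thmRank} and Corollary \ref{corIff}).
\item The necessity of $v\in K$, and uniqueness, if the module is required to be simple (Theorem \ref{thmUnique}).
\end{itemize}

Let us indicate the limits of these results. The necessity statements concern equivariant modules; we do not know whether a non-equivariant finite-dimensional module can exist when $d=\infty$. We do not treat odd spin structures or additional boundary components.

\medskip
\noindent\textbf{Notations.} The field $\kk$ is algebraically closed, of any characteristic. Coproducts are written $\Delta(h)=h'\otimes h''$. With implicit summation, $R=a_i\otimes b_i$, $R'=b_i\otimes a_i$ and $Q=RR'=X_i\otimes Y_i$. If $U\in H\otimes\mathcal A$ for an algebra $\mathcal A$, then $U_1$ and $U_2$ are its two embeddings in $H\otimes H\otimes\mathcal A$, where $R$, $R'$ and $Q$ occupy the first two factors.

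\section{Preliminaries}

\subsection{Ribbon Hopf algebras}
To include quantum groups, whose $R$-matrix is an infinite sum, we start with a coribbon Hopf algebra $\OO$ and call $H=\OO^*$ a ribbon Hopf algebra. Then $H\otimes H$ means $(\OO\otimes\OO)^*$, $H\otimes\mathcal A$ means $\Hom_\kk(\OO,\mathcal A)$, and an $H$-module is a finite-dimensional $\OO$-comodule. Identities are checked in $H$-modules, where all sums are finite. For finite-dimensional $H$ these are the usual notions. For $U\in H\otimes\mathcal A$, the elements $\varphi(U)\in\mathcal A$ with $\varphi\in\OO$ are the \emph{coefficients} of $U$.

Our conventions are those of \cite{Fai18}:
\[
R\Delta=\Delta^{\mathrm{op}}R,\qquad (\Delta\otimes\id)R=R_{13}R_{23},\qquad(\id\otimes\Delta)R=R_{13}R_{12}.
\]
Hence $(S\otimes S)R=R$ and $R^{-1}=S(a_i)\otimes b_i=a_i\otimes S^{-1}(b_i)$. The element $u=b_iS^{-1}(a_i)$ implements $S^2$. The ribbon element is central, and $v^2=uS(u)$, $S(v)=v$, $\Delta(v)=(R'R)^{-1}v\otimes v$.

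\subsection{The algebras $\LL_{g,0}(H)$}
The algebra $\LL_g=\LL_{g,0}(H)$ is generated by the coefficients of matrices $A(i),B(i)\in H\otimes\LL_g$, $1\leq i\leq g$. Writing $U$, $U'$ for $A$ or $B$, the relations are $(\varepsilon\otimes\id)U(i)=1$ and
\begin{align}
(\Delta\otimes\id)U(i)&=U(i)_1\,R'\,U(i)_2\,R'^{-1},\label{fusion}\\
R\,U(i)_1R^{-1}\,U'(j)_2&=U'(j)_2\,R\,U(i)_1R^{-1}\qquad(i<j),\label{exchange}\\
R\,B(i)_1R'\,A(i)_2&=A(i)_2\,R\,B(i)_1R^{-1}.\label{handle}
\end{align}
One matrix $U$ subject to \eqref{fusion} generates $\LL_{0,1}(H)$, which we identify with $\OO$ by $\varphi\mapsto\varphi(U)$. The following facts do not depend on finiteness or factorizability; see \cite{Maj,Fai20,BFR,BZBJ}.
\begin{itemize}
\item[(L1)] The generating matrices are invertible and satisfy the reflection equation $RU_1R'U_2=U_2RU_1R'$. The Drinfeld map $\Psi:\LL_{0,1}(H)\to H$, $\varphi\mapsto(\varphi\otimes\id)(Q)$, is a morphism of algebras.
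\item[(L2)] For any ordering of the $2g$ generating matrices, the ordered product of coefficients is a linear isomorphism $\OO^{\otimes 2g}\to\LL_g$.
\item[(L3)] The gauge action $U\cdot h=(h'\otimes1)U(S(h'')\otimes1)$ makes $\LL_g$ a right module-algebra. The algebra $\LL_{g+1}$ is the braided tensor product of $\LL_g$ and $\LL_1$, that is $yx=(x\cdot a_i)(y\cdot b_i)$ for $x\in\LL_g$ and $y\in\LL_1$.
\end{itemize}

\subsection{The image of the Drinfeld map}
Let $K=\{(\id\otimes\varphi)(Q)\mid\varphi\in\OO\}$ and $d=\dim K$. The kernel of $\Psi$ is the annihilator $K^\perp\subset\OO$.

\begin{lemma}\label{lemK}
1) The image of $\Psi$ is $S(K)$, and $K$ is a unital subalgebra of $H$.\\
2) $K$ is stable under $x\mapsto h'xS(h'')$, and $S(K)$ is stable under $x\mapsto S(h')xh''$.\\
3) $X_iS^{-1}(Y_i)=v^2$. In particular $v^{2}\in K$ if $d<\infty$.
\end{lemma}
\bpf
Since $(S\otimes S)(Q)=R'R$, the antipode exchanges the spans of the two legs of $Q$, and 1) follows from (L1). Since $Q$ commutes with $\Delta^{\mathrm{op}}(H)$, we have $h'X_iS(h'')\otimes Y_i=X_i\otimes S(h')Y_ih''$, which gives 2). Finally $X_iS^{-1}(Y_i)=a_k\,u\,S^{-1}(b_k)=a_kS(b_k)u=S(u)u$.
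\epf

We shall often use that a finite-dimensional unital subalgebra contains the inverses of its invertible elements.

\section{Equivariant representations of $\LL_{g,0}(H)$}\label{secModules}

\subsection{Finiteness of the rank}
\begin{definition}
A finite-dimensional $\LL_g$-module $V$ is \emph{equivariant} if it is also an $H$-module, in such a way that $x\cdot h$ acts as $S(h')\,x\,h''$ for all $x\in\LL_g$ and $h\in H$.
\end{definition}

Equivalently, each generating matrix $U$, viewed in $H\otimes\End(V)$, commutes with $\Delta^{\mathrm{op}}(H)$. Let $\ell$ be the image of $R'$ in $H\otimes\End(V)$. By the formula for $(\Delta\otimes\id)R$, the matrix $U_1$ commutes with $\ell_2R$. Therefore
\begin{equation}\label{dress}
R\,U_1R^{-1}=\ell_2^{-1}U_1\ell_2\quad\text{in }H\otimes H\otimes\End(V).
\end{equation}

\begin{theorem}\label{thmRank}
If $V$ is a non-zero equivariant $\LL_g$-module, then $d\leq(\dim V)^4$.
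\end{theorem}
\bpf
Write $A=A(1)$, $B=B(1)$ and $Y=RB_1R^{-1}$. Relation \eqref{handle} reads $YQA_2=A_2Y$, so by \eqref{dress}
\[
Q\otimes1=\ell_2^{-1}B_1^{-1}\ell_2\,A_2\,\ell_2^{-1}B_1\ell_2\,A_2^{-1}.
\]
On the right, only $B_1^{-1}$ and $B_1$ involve the first factor. Each of $B^{\pm1}\in H\otimes\End(V)$ is a sum of at most $(\dim V)^2$ pure tensors. Hence $K$ lies in the span of $(\dim V)^4$ elements.
\epf

From now on we assume that $d<\infty$, unless the contrary is stated.

\subsection{The module $V_g$}
Let $I_g\subset\LL_g$ be the two-sided ideal generated by the $\varphi(A(i))$ and $\varphi(B(i))$ with $\varphi\in K^\perp$. It is gauge-stable by Lemma \ref{lemK}. A module $V$ is annihilated by $I_g$ if and only if all generating matrices lie in $K\otimes\End(V)$. Let $P_g$ be the left ideal generated by the coefficients of the matrices $B(i)-1$. We begin with $g=1$, where we use a quotient of the vacuum module of \cite{Ale}.

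\begin{proposition}\label{propW}
Let $W=\LL_1/(I_1+P_1)$ and let $\Omega$ be the class of $1$. Then $W$ is an equivariant module of dimension $d$, and $\LL_1/I_1\cong\End(W)$. The vector $\Omega$ is $H$-invariant and spans the space of vectors fixed by $B$. Moreover
\begin{equation}\label{vac}
B_1A_2\,\Omega=\big(X_i\otimes S^{-1}(Y_i)\big)A_2\,\Omega,\qquad B^{-1}A\,\Omega=v^{-2}A\,\Omega.
\end{equation}
\end{proposition}
\bpf
We first work in $\LL_1/P_1$. By (L2), $\varphi\mapsto w_\varphi=\varphi(A)\Omega$ identifies it with $\OO$. Applying \eqref{handle} to $\Omega$ gives $B_1R'A_2\Omega=R^{-1}A_2\Omega$, that is
\[
(a_i)_2\,(B_1A_2\Omega)\,(b_i)_1=R^{-1}A_2\Omega .
\]
Multiply by $S^{-1}(a_j)_2$ on the left and by $(b_j)_1$ on the right. Since $S^{-1}(a_j)a_i\otimes b_ib_j=1\otimes1$, we get
\[
B_1A_2\Omega=\big(S(a_k)b_j\otimes S^{-1}(a_j)b_k\big)A_2\Omega=\big(X_i\otimes S^{-1}(Y_i)\big)A_2\Omega .
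\]
Multiplying the first two factors gives $BA\Omega=v^2A\Omega$ by Lemma \ref{lemK}. This proves \eqref{vac}.

Thus $\psi(B)$ sends $w_\varphi$ to $w_{\varphi(k_\psi\,\cdot\,)}$, where $k_\psi=S^{-1}(\Psi(\psi))$ runs through $K$. The coefficients of $A$ act by left multiplication in $\LL_{0,1}(H)$. As $K$ is a subalgebra and $K^\perp$ is a two-sided ideal, the $w_\varphi$ with $\varphi\in K^\perp$ form a submodule, and $I_1$ annihilates the quotient. Hence $W$ is the space $F=\LL_{0,1}(H)/K^\perp=K^*$. A vector fixed by $B$ is a form satisfying $\varphi(k\,\cdot\,)=\varepsilon(k)\varphi$ on $K$, so it is a multiple of $\Omega=w_\varepsilon$. The left ideal $I_1+P_1$ is gauge-stable, so $hw=w\cdot S^{-1}(h)$ makes $W$ equivariant, with $\Omega$ invariant.

The image $\overline A$ of $A$ in $K\otimes F$ is the canonical element. So $T\mapsto(\id\otimes T)(\overline A)$ is a linear isomorphism $\End(W)\to K\otimes F$. It sends the operator $\varphi(A)\psi(B)$ to $(k_\psi\otimes\varphi)\overline A$. These elements span $K\otimes F$ because $\overline A$ is invertible. Thus $\LL_1/I_1\to\End(W)$ is onto, and it is bijective since $\dim\LL_1/I_1\leq d^2$ by (L2).
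\epf

Define $V_1=W$ and $V_{g+1}=V_g\otimes W$ as $H$-modules. Let $x\in\LL_g$ and $y\in\LL_1$ act on $V_{g+1}$ by
\begin{equation}\label{tensor}
x\mapsto R^{-1}(x\otimes1)R=(x\cdot a_i)\otimes b_i,\qquad y\mapsto1\otimes y .
\end{equation}
The relation in (L3) holds because $a_ja_i\otimes b_iS(b_j)=1\otimes1$, and equivariance follows from $R\Delta=\Delta^{\mathrm{op}}R$. We write $\Omega$ also for $\Omega^{\otimes g}$.

\begin{proposition}\label{propV}
1) $V_g$ is an equivariant module of dimension $d^g$, and $\LL_g/I_g\cong\End(V_g)$.\\
2) The annihilator of $\Omega$ is $I_g+P_g$.\\
3) The space of vectors of $V_{g+1}$ fixed by $B(g+1)$ is $V_g\otimes\Omega$. As an $\LL_g$-module it is $V_g$.
\end{proposition}
\bpf
We use induction. By \eqref{tensor} and the gauge-stability of $I_g$, the ideal $I_{g+1}$ annihilates $V_{g+1}$. The image of $\LL_{g+1}$ contains $1\otimes\End(W)$, and so it contains $(x\cdot a_ja_i)\otimes b_iS(b_j)=x\otimes1$. It is therefore $\End(V_{g+1})$, and (L2) gives $\dim\LL_{g+1}/I_{g+1}\leq d^{2g+2}$. This proves 1). Claim 3) follows from Proposition \ref{propW}, since $\Omega$ is invariant. In particular $I_g+P_g$ annihilates $\Omega$. Ordering the $A(i)$ before the $B(i)$ in (L2) shows that its codimension is at most $d^g$, whence 2).
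\epf

\section{Projective representations of mapping class groups}\label{secMCG}

\subsection{Mapping classes as automorphisms}\label{subAut}
Put $\Gamma_g=\MCG(\So)$. Let $\alpha_i,\beta_i$ be the loops corresponding to $A(i),B(i)$. The group $\Gamma_g$ is generated by the Dehn twists about $\alpha_1$, the $\beta_i$, and the loops $\delta_j$ $(2\leq j\leq g)$ and $\eta$ (if $g\geq2$) corresponding to
\[
D_j=v^2A(j-1)B(j)A(j)^{-1}B(j)^{-1},\qquad E=v^4B(1)A(1)^{-1}B(1)^{-1}A(1)B(2)A(2)^{-1}B(2)^{-1}.
\]
It acts on $\LL_g$ by automorphisms which commute with the gauge action \cite[\S5.2]{Fai18}, \cite[\S2.3]{Fai20}, \cite[\S5.4]{BZBJ}. Omitting the matrices which are fixed, the action is
\begin{equation}\label{lifts}
\begin{aligned}
\widetilde\tau_{\alpha_1}&:\ B(1)\mapsto v^{-1}B(1)A(1),\qquad\qquad \widetilde\tau_{\beta_i}:\ A(i)\mapsto vB(i)^{-1}A(i),\\
\widetilde\tau_{\delta_j}&:\ A(j-1)\mapsto D_j^{-1}A(j-1)D_j,\quad B(j-1)\mapsto v^{-1}B(j-1)D_j,\quad B(j)\mapsto vD_j^{-1}B(j),\\
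\widetilde\tau_{\eta}&:\ A(1)\mapsto E^{-1}A(1)E,\quad B(1)\mapsto E^{-1}B(1)E,\quad B(2)\mapsto vE^{-1}B(2).
\end{aligned}
\end{equation}
The generating matrices all lie in one $\Gamma_g$-orbit. The boundary holonomy is $C=\prod_i v^2B(i)A(i)^{-1}B(i)^{-1}A(i)$, and it is fixed by $\Gamma_g$. Including $\So$ in $\Sigma^{\mathrm o}_{g+1}$ as the first $g$ handles makes $\Gamma_g$ act on $\LL_{g+1}$, extending its action on $\LL_g$ and fixing $A(g+1)$ and $B(g+1)$.

We also need the topological description of $\LL_g$; see \cite{GJS}, \cite[\S6]{BFR}, \cite[\S\S4, 6]{Fai20} and \cite{Fai25}.
\begin{itemize}
\item[(S1)] $\LL_g$ is the internal, or stated, skein algebra of $\So$. It is spanned by elements $T(y)$, where $T$ is a ribbon graph in $\So\times[0,1]$ with one end at the base point, colored by a module $Y$, and $y\in Y$. The gauge action is the action on $y$, the product is stacking, and $\widetilde f$ is induced by the diffeomorphism $f$.
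\item[(S2)] $\LL_g/P_g$ is the corresponding skein module of the handlebody $\mathbf H_g$ in which the $\beta_i$ bound disks. In particular $P_g$ is stable under the group $\mathcal H_g\subset\Gamma_g$ of classes extending to $\mathbf H_g$.
\end{itemize}

\subsection{Spin structures}
Spin structures on $\So$ are identified with quadratic forms $q$ on $H_1(\Sigma_g;\ZZ/2)$, satisfying $q(x+y)=q(x)+q(y)+x\cdot y$ \cite{Joh}. Let $q_0$ be the form vanishing on all $\alpha_i$ and $\beta_i$. Its $\Gamma_g$-orbit is the set of even forms, which has $2^{g-1}(2^g+1)$ elements.

\begin{definition}
A finite-dimensional $\LL_g$-module $V$ has \emph{type} $q$ if $A(i)\in v^{q(\alpha_i)}K\otimes\End(V)$ and $B(i)\in v^{q(\beta_i)}K\otimes\End(V)$ for all $i$.
\end{definition}
\noindent This makes sense because $v^2K=K$. Let $V^f$ be the space $V$ on which $x$ acts as $\widetilde f(x)$.

\begin{lemma}\label{lemType}
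1) If $V$ has type $q$, then $V^f$ has type $q\circ f$.\\
2) If $v\notin K$, a non-zero module has at most one type.
\end{lemma}
\bpf
1) We have $q(\tau_c^{\pm1}x)=q(x)+(x\cdot c)(q(c)+1)$. Moreover $D_j\in v^{q(\delta_j)}K\otimes\End(V)$ and $E\in v^{q(\eta)}K\otimes\End(V)$, since $\delta_j=\alpha_{j-1}+\alpha_j$ and $\eta=\alpha_2$ in homology mod $2$. The claim is now read off from \eqref{lifts} for the generating twists, and likewise for their inverses.\\
2) If $U$ and $v^{-1}U$ both lie in $K\otimes\End(V)$, then so does $U(v^{-1}U)^{-1}=v\otimes1$.
\epf

Let $\Gamma_g^0=\Gamma_g$ if $v\in K$, and let $\Gamma^0_g$ be the stabilizer of $q_0$ otherwise. By Proposition \ref{propV}, $V_g$ is the only simple module of type $q_0$. So $V_g^f\cong V_g$ if and only if $f\in\Gamma_g^0$. For such $f$ there is an operator $\widehat f$ on $V_g$ satisfying \eqref{implement}, unique up to a scalar. This defines a projective representation of $\Gamma_g^0$.

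If $v\in K$, the formula of \cite{Fai18} for Dehn twists remains valid in the following form.

\begin{proposition}\label{propTwist}
Assume that $v\in K$ and choose $\psi\in\OO$ with $\Psi(\psi)=v^{-1}$. For $\gamma=f(\beta_g)$, the operator $\widehat{\tau}_\gamma$ is proportional to the action of $\psi\big(\widetilde f(B(g))\big)$. Every $\widehat f$ commutes with $H$.
\end{proposition}
\bpf
Let $g=1$. Since $\widetilde\tau_\beta$ preserves $I_1+P_1$, the operator $J:x\Omega\mapsto\widetilde\tau_\beta(x)\Omega$ is well defined, and it implements $\widetilde\tau_\beta$. By \eqref{vac}, $J(A\Omega)=vB^{-1}A\Omega=v^{-1}A\Omega=\psi(B)A\Omega$. Hence $J=\psi(B)$, and $J$ commutes with $H$. By \eqref{tensor}, $1\otimes J=\psi(B(g))$ implements $\widetilde\tau_{\beta_g}$ in any genus. Now apply $\widetilde f$, which preserves $I_g$ and commutes with the gauge action. The last claim follows, as non-separating twists generate $\Gamma_g$.
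\epf

\subsection{Extension of the cocycle}
In this subsection $v\notin K$. We use two known results.
\begin{itemize}
\item[(T1)] For large $G$, $H_2(\Gamma_G^0;\ZZ)\cong H_2(\Omega^\infty_0\mathrm{MTSpin}(2);\ZZ)$. Here $\mathrm{MTSpin}(2)$ is the Thom spectrum of $-L^{\otimes2}$, where $L$ is the tautological line bundle on $\mathbb{CP}^\infty$ \cite{Har,Gal,RW}.
\item[(T2)] For $G\geq4$, $H_2(\Sp_{2G}(\ZZ);\ZZ)\cong\ZZ$. This group is detected by the signature of flat symplectic bundles over surfaces, which is non-zero on $H_2(\Gamma_G;\ZZ)$ \cite{Mey,BCRR}.
\end{itemize}
The signature over a torus is zero, because it is bounded by twice the rank and multiplicative under coverings. So by (T2), \emph{commuting elements of $\Sp_{2G}(\ZZ)$ have commuting lifts in any central extension}.

\begin{lemma}\label{lemH2}
For large $G$, the map $H_2(\Gamma_G^0;\ZZ)\to H_2(\Sp_{2G}(\ZZ);\ZZ)$ is injective.
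\end{lemma}
\bpf
The spectrum $\mathrm{MTSpin}(2)$ has one cell in each of the dimensions $-2,0,2,\dots$. Let $t$ be its Thom class and $x=c_1(L)$. As $w_2(L^{\otimes2})=0$, we have $\mathrm{Sq}^2(xt)=x^2t\neq0$. So in the Atiyah--Hirzebruch spectral sequence $E^2_{p,r}=H_p(\mathrm{MTSpin}(2);\pi_r^s)$, the differential $d_2$ kills $E^2_{0,1}$ and $E^2_{0,2}$. The other terms of total degree $1$ and $2$ are $E^2_{-2,3}=\ZZ/24$, $E^2_{-2,4}=0$ and $E^2_{2,0}=\ZZ$. Hence $\pi_1$ and $\pi_2$ are both cyclic.

A cyclic group has trivial $H_2$, so Hopf's exact sequence and (T1) show that $H_2(\Gamma^0_G;\ZZ)$ is cyclic. Since $\Gamma_G^0$ has finite index in $\Gamma_G$, its image in $H_2(\Sp_{2G}(\ZZ);\ZZ)$ is infinite by (T2). The lemma follows.
\epf

\begin{proposition}\label{propExt}
For every $g\geq1$ there are $G\geq\max(g,4)$ and a central extension $\mathcal E$ of $\Sp_{2G}(\ZZ)$ by $\kk^\times$ with the following property. Let $\widehat\Gamma_g$ and $\widehat\Gamma{}^0_g$ be its pullbacks to $\Gamma_g$ and $\Gamma_g^0$. Then $f\mapsto\widehat f$ lifts to a linear representation of $\widehat\Gamma{}^0_g$ on $V_g$, in which $\kk^\times$ acts by scalar multiplication.
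\end{proposition}
\bpf
For $f\in\Gamma_g^0$, the operator $\widehat f$ on $V_{g+1}$ commutes with $B(g+1)$. By Proposition \ref{propV}, it preserves $V_g\otimes\Omega$ and implements $\widetilde f$ there. By induction, the cocycle class of $V_g$ is the restriction of the class $c\in H^2(\Gamma_G^0;\kk^\times)$ of $V_G$, for any $G\geq g$. The group $\kk^\times$ is divisible, so $H^2(-;\kk^\times)=\Hom(H_2(-;\ZZ),\kk^\times)$, and homomorphisms to $\kk^\times$ extend from subgroups. By Lemma \ref{lemH2}, $c$ comes from $\Sp_{2G}(\ZZ)$ when $G$ is large.
\epf

We can now form the induced representation of $\widehat\Gamma_g$,
\begin{equation}\label{induced}
\VV_g=\bigoplus_{f\in\widehat\Gamma_g/\widehat\Gamma{}^0_g}f\otimes V_g,\qquad x(f\otimes w)=f\otimes\widetilde f^{-1}(x)w\quad(x\in\LL_g).
\end{equation}
The action of $\LL_g$ is well defined, and \eqref{implement} holds. We fix coset representatives and transport the action of $H$ from $V_g$ to each summand; this makes $\VV_g$ equivariant. When $v\in K$ we simply put $\VV_g=V_g$.

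\subsection{Closing the boundary}
For an equivariant module $V$, let
\[
\Inv(V)=\{w\in V\mid Cw=1\otimes w\ \text{ and }\ vw=w\}.
\]
Let $N$ be the kernel of $\Gamma_g\to\MCG(\Sigma_g)$ and let $\tau_\partial$ be the twist about the boundary. We recall its structure from \cite[\S4.2]{FM}. If $g=1$, then $N$ is generated by $\tau_\partial$. If $g\geq2$, it is generated by $\tau_\partial$ and the maps which push the disk along $\alpha_i$ and $\beta_i$. The push along a simple loop is $\tau_{x'}\tau_x^{-1}$, where $x,x'$ are the two parallel curves passing on either side of the disk.

The group $N$ lies in the Torelli group and in $\mathcal H_g^0=\mathcal H_g\cap\Gamma_g^0$. For $f\in\mathcal H^0_g$, the automorphism $\widetilde f$ preserves $I_g+P_g$ by (S2). So $\widehat f$ is proportional to the operator
\[
J_f:V_g\to V_g,\qquad x\Omega\mapsto\widetilde f(x)\Omega .
\]

\begin{lemma}\label{lemPush}
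1) On $V_g$, the matrix $C$ acts as the double braiding and $J_{\tau_\partial}$ acts as $v^{\pm1}$. In particular $\Omega\in\Inv(V_g)$.\\
2) For $p\in N$, the operator $J_p$ is the identity on $\Inv(V_g)$.
\end{lemma}
\bpf
By (S1) and (S2), every $H$-submodule $X\subset V_g$ is the image of a morphism $\iota:Y\to V_g$, $y\mapsto T(y)\Omega$, and $T$ may be isotoped in $\mathbf H_g$.

1) A loop parallel to the boundary and stacked on $T$ can be slid past $T$ along the boundary. It then bounds a disk in $\mathbf H_g$ which meets only the end of $T$. So $C$ acts as the double braiding. Similarly, $\tau_\partial(T)$ is $T$ with a full twist on its end.

2) Let $p$ push the disk along a generating loop $\gamma$. In $\mathbf H_g$, the graph $p(T)$ is isotopic to $T$ with its end prolonged along $\gamma^{\pm1}$ in a collar of the surface. Thus $J_p\circ\iota$ is obtained from $\iota$ by inserting the holonomy of $\gamma^{\pm1}$, up to framing, in the color $Y$. Holonomy is natural in the color, so we may replace $Y$ by $X$.

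Take $X=\Inv(V_g)$. By 1), it consists of the vectors on which $S(K)$ and $v$ act through $\varepsilon$, so it is an $H$-submodule by Lemma \ref{lemK}. Its double braiding with every module is trivial, hence $K$ also acts on it through $\varepsilon$. The generating matrices lie in $K\otimes\End(V_g)$ and satisfy $(\varepsilon\otimes\id)U=1$. Therefore the holonomy and the framing twists act as the identity on $X\otimes V_g$, and $J_p\circ\iota=\iota$.
\epf

Assume again that $v\notin K$. An element of $\widehat\Gamma_g$ is a pair $(f,e)$ with $e\in\mathcal E$ lying over the action of $f$ on homology. For $f$ in the Torelli group put $\dot f=(f,1)$. This section is a morphism and commutes with conjugation. The preimage of $\mathcal H_g^0$ acts on the line $\kk\Omega$ by a character $\xi$. For $p\in N$ we have $\dot p=\xi(\dot p)J_p$ on $V_g$.

The element $\dot\tau_\partial$ is central, so $\widehat\Gamma{}^0_g$ commutes with $J_{\tau_\partial}$. It also commutes with $C$. By Lemma \ref{lemPush}, it therefore preserves $\Inv(V_g)$, on which $\dot p$ acts by the scalar $\xi(\dot p)$. In particular, the character $p\mapsto\xi(\dot p)$ of $N$ is invariant under conjugation by $\Gamma_g^0$. The scalars on the different summands of \eqref{induced} could still be different. The next lemma excludes this.

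\begin{lemma}\label{lemSign}
If $g\geq2$, then $\xi(\dot p)=1$ for all $p\in N$.
\end{lemma}
\bpf
A meridian is a circle bounding a disk in $\mathbf H_g$. The form $q_0$ vanishes on meridians. If $q$ is any form with this property, the twist about a meridian $m$ changes it into $x\mapsto q(x)+x\cdot m$.

Let $x,x'$ be disjoint non-separating meridians whose disks cut off a solid torus from $\mathbf H_g$, away from the boundary circle. We claim that $\xi$ is trivial on the lift of $\tau_{x'}\tau_x^{-1}$. Choose meridians $y,z$ of the solid torus such that $(x,y,z)$ and $(x',y,z)$ bound pairs of pants, and put
\[
f=\tau_x\tau_y^{-1}\tau_z^{-1},\qquad f'=\tau_{x'}\tau_y^{-1}\tau_z^{-1}.
\]
Since $x+y+z=0$ in homology mod $2$, both lie in $\mathcal H_g^0$.

There is $\phi\in\mathcal H_g$ which exchanges $x$ and $x'$ and preserves $y$ and $z$. Indeed, take a half-turn of the solid torus, and exchange the two disks in the complementary handlebody. The meridians disjoint from $x,x',y,z$ span the kernel of $H_1(\Sigma_g;\ZZ/2)\to H_1(\mathbf H_g;\ZZ/2)$. Composing $\phi$ with twists about them, we may therefore assume that $\phi\in\mathcal H_g^0$.

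Now $\phi f\phi^{-1}=f'$, while $f$ and $f'$ have the same image in $\Sp_{2G}(\ZZ)$. This image thus commutes with that of $\phi$, and so do their lifts in $\mathcal E$. Hence $(f,e)$ and $(f',e)$ are conjugate under a lift of $\phi$. So $\xi$ is trivial on $(f',e)(f,e)^{-1}=(\tau_{x'}\tau_x^{-1},1)$, as claimed.

The push along a non-separating meridian is $\tau_{x'}\tau_x^{-1}$, where $x,x'$ are meridians cutting off a handlebody of genus $g-1$. It is a product of $g-1$ maps as in the claim, so $\xi$ is trivial on its lift. This applies to the $\beta_i$. It also applies to the $\alpha_i$ by $\Gamma_g^0$-invariance, since $\tau_{\alpha_i}\tau_{\beta_i}\tau_{\alpha_i}$ fixes $q_0$ and sends the circle $\beta_i$ to $\alpha_i$. Finally, place the disk in a pair of pants bounded by three non-separating meridians. The lantern relation expresses $\tau_\partial$ as a product of pushes along them.
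\epf

\subsection{Representation of the mapping class group}
\begin{theorem}\label{thmMain}
Let $H$ be a ribbon Hopf algebra with $d<\infty$ and let $g\geq1$. Put $n_g=1$ if $v\in K$, and $n_g=2^{g-1}(2^g+1)$ otherwise.\\
1) The equivariant module $\VV_g$ is a direct sum of $n_g$ pairwise non-isomorphic simple $\LL_{g,0}(H)$-modules of dimension $d^g$. It carries a projective representation of $\MCG(\So)$ satisfying \eqref{implement}.\\
2) The subspace $\Inv(\VV_g)$ is non-zero and stable, and the action on it descends to a projective representation of $\MCG(\Sigma_g)$.\\
3) If $H$ is finite-dimensional and factorizable, these are the representations of \cite{Fai18}.
\end{theorem}
\bpf
1) If $v\in K$, then $\Gamma_g^0=\Gamma_g$ and there is nothing more to prove. Otherwise use \eqref{induced}. By Lemma \ref{lemType}, its summands have distinct types, namely the even forms.

2) Let $v\in K$. By Lemma \ref{lemPush}, $\Inv(V_g)$ is the space fixed by $C$, so it is stable. It contains $\Omega$, and $N$ acts on it by scalars.

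Let $v\notin K$. Then $\Inv(\VV_g)=\bigoplus_f f\otimes\Inv(V_g)$. This is a subrepresentation, since $\Inv(V_g)$ is stable under $\widehat\Gamma{}^0_g$. For $p\in N$, the element $\dot p$ acts on $f\otimes\Inv(V_g)$ by the scalar $\xi(f^{-1}\dot pf)$. This scalar does not depend on $f$: for $g=1$ because $\dot p$ is central, and for $g\geq2$ by Lemma \ref{lemSign}.

3) Here $K=H$ and $I_g=0$, so $V_g$ is the unique simple $\LL_g$-module $(H^*)^{\otimes g}$. Relation \eqref{implement} determines $\widehat f$ up to a scalar, and the invariant subspace of \cite{Fai18} is the space fixed by $C$.
\epf

\begin{corollary}\label{corIff}
For an arbitrary ribbon Hopf algebra $H$ and any $g\geq1$, the following are equivalent:\\
(i) $RR'$ has finite rank;\\
(ii) $\LL_{g,0}(H)$ has a non-zero finite-dimensional equivariant module;\\
(iii) it has one which carries a projective representation of $\MCG(\So)$ satisfying \eqref{implement}.
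\end{corollary}
\bpf
Combine Theorems \ref{thmRank} and \ref{thmMain}.
\epf

For instance, the Drinfeld map of $U_q(\mathfrak g)$ is injective for generic $q$, so no such module exists in that case.

\subsection{The case without ribbon element}
The algebra $\LL_{g,0}(H)$, the subalgebra $K$ and the module $V_g$ depend only on $R$.

\begin{corollary}\label{corQuasi}
Let $H$ be a quasitriangular Hopf algebra with $d<\infty$, for instance a finite-dimensional one. The stabilizer of $q_0$ in $\MCG(\So)$ acts projectively on the simple $\LL_{g,0}(H)$-module $V_g$. This action induces a projective representation of $\MCG(\So)$ of dimension $2^{g-1}(2^g+1)d^g$, and a non-zero stable subspace carries a projective representation of $\MCG(\Sigma_g)$.
\end{corollary}
\bpf
Following \cite{RT}, adjoin a central element $v$ with $v^2=uS(u)$. Then $H\oplus Hv$ is a ribbon Hopf algebra with the same $R$-matrix. It has the same $K$ and the same space $V_g$, and $v\notin K$. Apply Theorem \ref{thmMain} to it.
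\epf

\begin{example}
The Drinfeld double of any finite-dimensional Hopf algebra $\mathcal A$ is covered, with $d=(\dim\mathcal A)^2$. This includes the doubles of the Taft algebras of even dimension, which have no ribbon element \cite{KR}.

For a simple ribbon example with $v\notin K$, let $m$ be odd and let $\zeta$ be a primitive $2m$-th root of unity. Let $H$ be the algebra of functions on $\ZZ/2m$, with $R(a,b)=\zeta^{ab}$ and $v(a)=\zeta^{-a^2}$. Then $K$ consists of the $m$-periodic functions, whereas $v(a+m)=-v(a)$. Thus $\dim\VV_g=2^{g-1}(2^g+1)m^g$.
\end{example}

\section{Uniqueness of the simple representation}\label{secUnique}

The module $(H^*)^{\otimes g}$ of \cite{Fai18} is simple and equivariant, and the operators $\widehat f$ on it commute with $H$. By Proposition \ref{propTwist}, $V_g$ has the same properties when $v\in K$. We now prove the converse. The first step compares the two sides of a braiding. Recall that $\ell$ is the image of $R'$ in $H\otimes\End(V)$.

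\begin{lemma}\label{lemFlip}
Let $V$ be an $H$-module and let $Z\in H\otimes\End(V)$ commute with $\Delta^{\mathrm{op}}(H)$. If $\ell Z\ell^{-1}\in S(K)\otimes\End(V)$, then $Z\in K\otimes\End(V)$.
\end{lemma}
\bpf
Write $\overline Z=\ell Z\ell^{-1}=\sum k\otimes y$. It commutes with $\Delta(H)$, so $\overline Z(1\otimes h)=(h''\otimes h''')\,\overline Z\,(S^{-1}(h')\otimes1)$. Applying this to the second leg of $\ell$ gives
\[
Z=\ell^{-1}\overline Z\ell=\sum\ell^{-1}\big(t(k)\otimes1\big)\ell\,(1\otimes y),\qquad t(k)=a_j\,k\,S^{-1}(a_i)\,b_ib_j .
\]
Moreover $\ell^{-1}(x\otimes1)\ell=S^{-1}(b_i'')\,x\,b_i'\otimes a_i$. So $Z$ is obtained from $(t\otimes\id)(\overline Z)$ by the action of $R'^{-1}$, where $H$ acts on the first factor by $x\mapsto h'xS(h'')$ and on the second by left multiplication. This action and its inverse preserve $K\otimes\End(V)$, by Lemma \ref{lemK}. Hence $Z\in K\otimes\End(V)$ if and only if $(t\otimes\id)(\overline Z)\in K\otimes\End(V)$.

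Taking $Z=RR'$ and $\overline Z=R'R$, with $V$ arbitrary, shows that $t(S(K))\subset K$. The lemma follows.
\epf

\begin{theorem}\label{thmUnique}
Let $H$ be an arbitrary ribbon Hopf algebra and let $g\geq2$. Let $V$ be an equivariant module which is simple over $\LL_{g,0}(H)$. Assume that each $\widetilde f$ is implemented on $V$ by an invertible operator $\widehat f$ commuting with $H$. Then $d<\infty$, $v\in K$, and $V\cong V_g$ as $\LL_{g,0}(H)$-modules.
\end{theorem}
\bpf
Theorem \ref{thmRank} gives $d<\infty$. Write $A=A(g)$ and $B=B(g)$. For a generating matrix $U$ put $Y=RU_1R^{-1}$. We claim that
\begin{equation}\label{conj}
A_2YA_2^{-1}\in\{\,Y,\ YQ,\ Q^{-1}YQ\,\}.
\end{equation}
If $U$ belongs to one of the first $g-1$ handles, this is \eqref{exchange}. If $U=B$, it is \eqref{handle}. Let $U=A$. The reflection equation says that $A_2$ commutes with $YQ$. By \eqref{fusion}, $(\Delta^{\mathrm{op}}\otimes\id)A=YQA_2Q^{-1}$, and this element commutes with $Q$. Hence $A_2QA_2^{-1}=(YQ)^{-1}Q(YQ)$, which gives $A_2YA_2^{-1}=Q^{-1}YQ$.

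Put $\overline A=\ell A\ell^{-1}$ and $\overline Q=\ell_2Q\ell_2^{-1}$. We have $\ell(x\otimes1)\ell^{-1}=b_i''\,x\,S^{-1}(b_i')\otimes a_i$, so $\overline Q{}^{\pm1}\in H\otimes S(K)\otimes\End(V)$ by Lemma \ref{lemK}. Conjugate \eqref{conj} by $\ell_2$ and use \eqref{dress}. It follows that $\overline A_2U_1\overline A{}_2^{-1}$ is one of $U_1$, $U_1\overline Q$ and $\overline Q{}^{-1}U_1\overline Q$. Since $V$ is simple, the coefficients of the generating matrices generate $\End(V)$. Therefore
\[
\overline A\,(1\otimes x)\,\overline A{}^{-1}\in S(K)\otimes\End(V)\qquad\text{for all }x\in\End(V).
\]

Let $x=\widehat\tau_{\beta_g}$, which commutes with $\ell$. By \eqref{lifts}, $vB^{-1}=xAx^{-1}A^{-1}$. Hence
\[
\ell\,(vB^{-1})\,\ell^{-1}=x\,\overline A\,x^{-1}\overline A{}^{-1}\in S(K)\otimes\End(V),
\]
and Lemma \ref{lemFlip} gives $B\in vK\otimes\End(V)$. Every generating matrix is of the form $\widehat fB\widehat f^{-1}$ on $V$. So $V$ has type $q_1$, where $q_1$ takes the value $1$ on all $\alpha_i$ and $\beta_i$.

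Since $V\cong V^{\tau_{\delta_2}}$, the module $V$ also has type $q_1\circ\tau_{\delta_2}$. This form differs from $q_1$ because $q_1(\delta_2)=0$. By Lemma \ref{lemType}, $v\in K$. Then $I_g$ annihilates $V$, and $V\cong V_g$ by Proposition \ref{propV}.
\epf

\end{document}
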